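\documentclass[aps,prl,twocolumn,amssymb,amsmath]{revtex4-1}

\newcommand{\sx}{\sigma^x}
\newcommand{\sz}{\sigma^z}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Ohmic spectrum of marginal quantum spin glasses and a universal bound on its slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that marginal stability forces the zero temperature spectral function of the transverse field Sherrington-Kirkpatrick (SK) model to be Ohmic, $A(\omega)\simeq B\omega/\pi$, with $B\geq 2/(3\sqrt3J^2)$ for all transverse and longitudinal fields in the glass phase. Earlier derivations of the Ohmic law assumed a regular low frequency expansion, and deep in the glass the slope was known only numerically. We prove the law from the mean field equations under two static hypotheses: marginality and a finite local susceptibility. The lower bound extends to all Matsubara frequencies, all temperatures and arbitrary on-site Hamiltonians. In this generality its constant is optimal.
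\end{abstract}


\maketitle

Spin glasses with long range interactions settle into states that are only barely stable. This marginality is a static property, and it holds throughout the ordered phase. Once quantum fluctuations are present, the flat directions of the energy landscape should turn into slow collective modes. How much spectral weight these modes carry matters for dipolar magnets in a transverse field~\cite{wu} and for atoms coupled through multimode cavities~\cite{cavity}.

An Ohmic spectrum was first found at the quantum critical point of the SK model~\cite{miller}, in rotor models~\cite{ye} and in Landau theory~\cite{read}. Andreanov and M\"uller~\cite{am} argued that marginality extends it to the whole Ising glass phase. Solving the replica equations numerically, they obtained the slope $B\approx0.59/J^2$ in the limit of small transverse field; see Ref.~\cite{review} for a review. The linear spectrum has since been seen in quantum Monte Carlo calculations~\cite{kiss} and obtained from a Landau functional in a longitudinal field~\cite{tss}. Rigorous work has dealt with the statics: glass order at weak transverse field~\cite{lmrw}, the free energy~\cite{mwparisi}, and the absence of order at strong field~\cite{mwcorr}.

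Two questions have remained open. First, the argument of Refs.~\cite{miller,am} takes the proper polarizability of a spin to be analytic in frequency. Yet this function depends on the gapless spectrum that one wants to determine, and in a frozen field second order perturbation theory already produces a term $|\omega|^3$. Deep in the glass no small parameter controls such terms. Second, no exact constraint on the slope is known to us that holds across the phase.

This paper addresses both questions for the model
\begin{equation}
\mathcal H=-\sum_{i<j}J_{ij}\sz_i\sz_j-\Gamma\sum_i\sx_i-h\sum_i\sz_i ,
\end{equation}
with $\Gamma>0$ and independent centered Gaussian couplings of variance $J^2/N$. We derive the Ohmic law with no assumption on the frequency dependence, and we bound its slope from below by a pure number. We set $J=1$ except in the final results.

\emph{Mean field equations} - For $N\to\infty$ the problem reduces to one spin in a frozen field $y$~\cite{bray,am,kiss}, with weight $e^{\mathcal S(y)}$ and
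\begin{equation}
\mathcal S(y)=\frac12\iint_0^\beta\! d\tau d\tau'\,\sz_\tau R_{\tau-\tau'}\sz_{\tau'}+\int_0^\beta\! d\tau\,(y\sz_\tau+\Gamma\sx_\tau).
\label{action}
\end{equation}
Let $\chi_\omega(y)$ be the Fourier transform of the connected $\sz$ correlator. Square brackets will denote averages over the distribution $P(y)$ of frozen fields. Self-consistency requires
\begin{equation}
R_\omega=[\chi_\omega].
\label{sc}
\end{equation}
The distribution $P$ includes the effect of $h$ and is fixed by Parisi's equations. We will not need its form. Like any equilibrium correlator, $R$ has a Lehmann representation. At $T=0$ it defines the spectral function $A\geq0$,
\begin{equation}
R_\tau=\int_0^\infty dE\,A(E)\,e^{-E|\tau|}.
\label{lehmann}
\end{equation}
Zero temperature correlators are understood as limits $\beta\to\infty$ at fixed $A$, with $\chi_0=\lim_{\omega\to0}\chi_\omega$.

We make two static hypotheses,
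\begin{equation}
[\chi_0^2]=1,\qquad \chi_*\equiv\chi_0(y=0)<\infty .
\label{hyp}
\end{equation}
The first is marginal stability, which follows from continuous replica symmetry breaking~\cite{am,kiss}. The second says that a spin with $y=0$ is neither localized by its environment nor critical. It is automatic at $T>0$, and it implies $\chi_0(y)\leq\chi_*$ for all $y$ by inequality (c) below. Both hypotheses also underlie the expansion in Ref.~\cite{am}.

Our results hold for every solution of Eqs.~\eqref{action} and \eqref{sc} that satisfies \eqref{hyp}. At any $T\geq0$ and any Matsubara frequency,
\begin{equation}
J^2(R_0-R_\omega)\geq\frac{2|\omega|}{3\sqrt3+4\chi_*|\omega|}.
\label{main1}
\end{equation}
At $T=0$ one has $R_\omega=R_0-B|\omega|+o(\omega)$, and
\begin{equation}
\lim_{\omega\to0}\frac{2\pi}{\omega^2}\int_0^\omega\! dE\,A(E)=B,\qquad \frac{2}{3\sqrt3}\leq BJ^2<\infty .
\label{main2}
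\end{equation}
This integrated form is what we mean by $A(\omega)\simeq B\omega/\pi$.

\emph{Inertia of a spin} - As in Refs.~\cite{miller,am}, the proper polarizability is defined by $1/\Pi_\omega=1/\chi_\omega+R_\omega$. In place of analyticity we use an exact property: $1/\Pi_\omega$ is a nondecreasing and concave function of $\omega^2$.

To see this, represent the kernel by oscillators $x_k$ coupled to $\sz$, so that $R_\omega=\sum_kc_k^2r_k$ with $r_k=1/(\omega^2+E_k^2)$. Let $G_\omega$ be the matrix of connected correlators of $(\sz,x_1,x_2,\dots)$. For a given spin trajectory, the Fourier components of the $x_k$ are independent Gaussians with mean $c_kr_k\sz_\omega$ and variance $r_k$. Hence $G_\omega$ is symmetric, and
\begin{equation*}
(G_\omega^{-1})_{\sigma\sigma}=1/\chi_\omega+\textstyle\sum_kc_k^2r_k=1/\Pi_\omega .
\end{equation*}
The Lehmann representation of a symmetric $G_\omega$ reads $\sum_nv_nv_n^{T}/(\omega^2+\epsilon_n^2)$ with real vectors $v_n$. Writing $e_\sigma$ for the unit vector of the spin entry, we get
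\begin{equation*}
\frac1{\Pi_\omega}=\min\Big\{\sum_n(\omega^2+\epsilon_n^2)z_n^2\ :\ \sum_nz_nv_n=e_\sigma\Big\}.
\end{equation*}
A minimum of nondecreasing affine functions of $\omega^2$ is nondecreasing and concave. At $T>0$, $G_0$ also contains a nonnegative Curie term. It only lowers $1/\Pi_0$, which preserves both properties. They also survive pointwise limits, and thus hold for a continuous bath and at $T=0$.

With $D_\omega\equiv R_0-R_\omega$ and $\omega>0$ we may therefore write
\begin{equation}
\frac1{\chi_\omega(y)}=\frac1{\chi_0(y)}+D_\omega+\omega^2M_\omega(y).
\label{dyson}
\end{equation}
The mass $M_\omega=(\Pi_\omega^{-1}-\Pi_0^{-1})/\omega^2$ is nonnegative and nonincreasing in $\omega$. At this stage it might diverge as $\omega\to0$.

Equation~\eqref{dyson} says that $\chi_0-\chi_\omega=\chi_0\chi_\omega(D_\omega+\omega^2M_\omega)$. Averaging gives $D_\omega(1-[\chi_0\chi_\omega])=\omega^2[\chi_0\chi_\omega M_\omega]$. By marginality, $1-[\chi_0\chi_\omega]=[\chi_0(\chi_0-\chi_\omega)]$. Inserting the expression for $\chi_0-\chi_\omega$ once more, we obtain the exact identity
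\begin{equation}
D_\omega^2\,[\chi_0^2\chi_\omega]=\omega^2\,[\chi_0\chi_\omega M_\omega(1-\chi_0D_\omega)].
\label{identity}
\end{equation}

\emph{Universal lower bound} - We compare the spins with harmonic oscillators that have the same static susceptibilities and masses $b^2\chi_0$. Their response $g_\omega(y)$ solves
\begin{equation}
\frac1{g_\omega}=\frac1{\chi_0}+\Delta_\omega+b^2\chi_0\omega^2,\qquad \Delta_\omega=[\chi_0-g_\omega].
\label{ref}
\end{equation}
Put $u=b\chi_0\omega$ and $f(u)=1/(1+u+u^2)$. As a function of $\Delta\geq0$, the difference $[\chi_0-g_\omega]-\Delta$ has slope $[g_\omega^2]-1<0$. It is positive at $\Delta=0$. It is negative at $\Delta=b\omega$, because $f(u)>1-u$ and $[\chi_0u]=b\omega$. So there is a unique root $\Delta_\omega\in(0,b\omega)$, and it grows with $\omega$. It follows that $g_\omega$ decreases with $\omega$ and that $g_\omega\geq\chi_0f(u)$. Note that
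\begin{equation*}
\frac1\pi\int_0^\infty du\,f(u)=\frac2{3\sqrt3}\equiv b_0 .
\end{equation*}

Fix a Matsubara frequency $\nu>0$ and choose $b=b_0/(1+\chi_*\nu/\pi)$. We claim that for each $y$ there is a Matsubara frequency $\omega_y\geq\nu$ at which $\chi_\omega\leq g_\omega$. Indeed, the sum rule $T\sum_\omega\chi_\omega=1-\langle\sz\rangle^2$ would otherwise give the contradiction
\begin{equation*}
1>2T\sum_{\omega\geq\nu}g_\omega\geq\int_\nu^\infty\frac{d\omega}\pi\,\chi_0f(u)\geq\frac{b_0}b-\frac{\chi_*\nu}\pi=1 .
\end{equation*}
At $T=0$ the sums are read as integrals.

The frequencies $\omega_y$ differ from spin to spin. A maximum principle transfers the inequality to the common frequency $\nu$. Define
\begin{equation*}
d_\omega=\frac{D_\omega-\Delta_\omega}{\omega^2},\quad \mu_\omega=M_\omega-b^2\chi_0,\quad w_\omega=\chi_\omega g_\omega .
\end{equation*}
Subtracting Eq.~\eqref{ref} from Eq.~\eqref{dyson}, and then averaging, yields
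\begin{equation}
g_\omega-\chi_\omega=\omega^2w_\omega(\mu_\omega+d_\omega),\quad d_\omega=[w_\omega(\mu_\omega+d_\omega)].
\label{diff}
\end{equation}
Let $d^*=\sup_{\omega\geq\nu}d_\omega$, which is finite since $D_\omega\leq R_0$. At $\omega_y$ we have $\mu_\omega+d_\omega\geq0$. As $\mu_\omega$ is nonincreasing, $\mu_\nu+d^*\geq0$ for every $y$. As $w_\omega$ is nonincreasing too, we find for all $\omega\geq\nu$
\begin{align*}
d_\omega&\leq[w_\omega(\mu_\nu+d^*)]\leq[w_\nu(\mu_\nu+d^*)]\\
&=d_\nu+[w_\nu](d^*-d_\nu).
\end{align*}
Now take the supremum over $\omega$. Since $[w_\nu]<[\chi_0^2]=1$, this forces $d^*=d_\nu$. Thus $\mu_\nu+d_\nu\geq0$, and Eq.~\eqref{diff} gives
\begin{equation}
\chi_\nu(y)\leq g_\nu(y)\ \text{ for all }y,\qquad D_\nu\geq\Delta_\nu .
\label{compare}
\end{equation}

It remains to estimate $\Delta_\nu$. Identity \eqref{identity}, applied to the oscillators, gives $\Delta_\nu^2\geq b^2\nu^2(1-\chi_*\Delta_\nu)$. This implies $\Delta_\nu\geq b\nu(1-\chi_*\Delta_\nu)$, that is, $\Delta_\nu\geq\nu/(b^{-1}+\chi_*\nu)$. Inserting $b$ and using $\pi b_0>1$ proves Eq.~\eqref{main1}.

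\emph{Ohmic law at $T=0$} - We still have to exclude a spectrum that is softer than Ohmic, which means showing that the masses stay finite. In discrete time, Eq.~\eqref{action} is a ferromagnetic Ising chain on a ring. We use the following facts about finite Ising ferromagnets with dimensionless couplings $\mathcal J_{ij}$.

(a) Zero field correlations grow with the couplings (Griffiths)~\cite{fv}.

(b) In any field, increasing functions of the spins have nonnegative covariance (Fortuin-Kasteleyn-Ginibre)~\cite{fv}.

(c) In any inhomogeneous field, the connected two-point function is at most its zero field value~\cite{dss}.

(d) In zero field, for a set $S\ni0$ and a site $k\notin S$~\cite{simon},
\begin{equation*}
\langle\sigma_0\sigma_k\rangle\leq\sum_{i\in S,\,j\notin S}\langle\sigma_0\sigma_i\rangle_S\tanh(\mathcal J_{ij})\langle\sigma_j\sigma_k\rangle ,
\end{equation*}
where $\langle\cdot\rangle_S$ retains only the couplings inside $S$.

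We also use two facts about a probability density $e^{-V}$ with uniformly positive Hessian $V''$. Any function obeys $\Var F\leq\langle\nabla F\cdot(V'')^{-1}\nabla F\rangle$ (Brascamp-Lieb)~\cite{bl}, and the covariance matrix is at least $\langle V''\rangle^{-1}$ (Cram\'er-Rao). Inequality (c) has been combined with Gaussian decoupling and convexity in Refs.~\cite{bd,mwcorr}. Here we apply that idea to the slow part of the bath alone. The estimates below are uniform as the time step tends to zero and $\beta\to\infty$, and we write them in this limit.

Split $R=R^>+K$, where $R^>$ contains the modes $E>\Omega$ of Eq.~\eqref{lehmann} and $K$ the rest. From
\begin{equation}
D_\omega=\int_0^\infty dE\,\frac{2A(E)}E\,\frac{\omega^2}{E^2+\omega^2}
\label{Dspec}
\end{equation}
we see that $D_\Omega\to0$ as $\Omega\to0$, and that
\begin{equation}
\varepsilon\equiv\int d\tau\,K_\tau\leq2D_\Omega,\qquad 0\leq K_\tau\leq\Omega D_\Omega .
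\label{small}
\end{equation}
Let $C_\tau$ and $C^>_\tau$ be the zero field correlators with kernels $R$ and $R^>$. Let $C^\phi_{\tau\tau'}$ be the connected correlator with kernel $R^>$ in an arbitrary field $\phi(\tau)$. By (b) and (c), $0\leq C^\phi_{\tau\tau'}\leq C^>_{\tau-\tau'}$. We proceed in four steps.

{\em (i)} The fast bath alone gives exponential decay. Let $I=\int d\tau\,C^>_\tau e^{\Omega|\tau|/2}$, and apply (d) with $S$ the interval $|\tau|\leq L$. We bound $\tanh\mathcal J$ by $1$ on the two nearest neighbor bonds that leave $S$, and by $\mathcal J$ on all others. Using (a) and $R^>_\tau e^{\Omega|\tau|/2}\leq R_{\tau/2}$, we get $I\leq e^{\Omega L/2}(2L+\theta_LI)$ with
\begin{equation*}
\theta_L=2C_L+\int_{|t|<L}\!dt\,C_t\int_{|t'|>L}\!dt'\,R_{(t'-t)/2}.
\end{equation*}
Both $C$ and $R$ are decreasing in $|\tau|$ and integrable, since $\chi_*<\infty$. Hence $\theta_L\to0$, and we fix $L$ such that $\theta_L<1/4$. On the ring $I$ is finite, so for all $\Omega\leq1/L$
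\begin{equation}
\int d\tau\,C^>_\tau\,e^{\Omega|\tau|/2}\leq7L\equiv X .
\label{decay}
\end{equation}
We also fix $\Omega_0\leq\min(1,1/L)$ such that $4XD_{\Omega_0}\leq1$. From now on $\Omega\leq\Omega_0$, so that $\varepsilon X\leq1/2$.

{\em (ii)} The nonlinear response is bounded. Let $m(\phi)$ be the magnetization profile with kernel $R^>$. We measure fields, profiles and derivatives in the supremum norm over $\tau$. Equation~\eqref{decay} gives $\|m'\|\leq X$. We claim that
\begin{equation}
\|m''\|\leq U,
\label{nonlin}
\end{equation}
with $U$ independent of $\phi$ and $\Omega$.

The kernel of $m''$ is the third cumulant $\kappa_{123}$. The functions $\sigma_2+\sigma_3\pm\sigma_2\sigma_3$ are increasing. Thus (b) bounds the modulus of the covariance of $\sigma_1$ with $\sigma_2\sigma_3$ by $C^\phi_{12}+C^\phi_{13}$, and $|\kappa_{123}|\leq2(C^>_{12}+C^>_{13})$. The same holds for all permutations. Therefore $|\kappa_{123}|$ is at most four times the second largest of the three $C^>_{ij}$, and at most four times the geometric mean of the two largest. By Eq.~\eqref{decay} and the Cauchy-Schwarz inequality,
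\begin{equation*}
\|m''\|\leq12\Big(\int d\tau\sqrt{C^>_\tau}\Big)^2\leq\frac{48X}\Omega .
\end{equation*}
We use this only at $\Omega=\Omega_0$, where we call the profile $m_0$ and the bound $U_0$.

For $\Omega<\Omega_0$, let $K_1$ be the kernel of the modes $\Omega<E\leq\Omega_0$, and decouple it by a Gaussian field $\xi$. Then $m(\phi)=\langle m_0(\phi+\xi)\rangle$, where $\xi$ has the stationary law of the Langevin equation
\begin{equation*}
\partial_s\xi=-\xi+K_1*m_0(\phi+\xi)+\zeta .
\end{equation*}
Here $s$ is an auxiliary time and the noise $\zeta$ has covariance $2K_1\delta(s-s')$. Since $\int K_1\leq1/(2X)$, the flow is a contraction. Start it at $\xi=0$ and differentiate with respect to $\phi$ at fixed noise. Taking suprema over earlier times,
\begin{equation*}
\|\xi'\|\leq\frac{1+\|\xi'\|}2,\quad \|\xi''\|\leq\frac{U_0(1+\|\xi'\|)^2+X\|\xi''\|}{2X}.
\end{equation*}
So $\|\xi'\|\leq1$ and $\|\xi''\|\leq4U_0/X$, and the second derivative of $m_0(\phi+\xi)$ is at most $8U_0$. Averaging over the noise and letting $s\to\infty$ proves Eq.~\eqref{nonlin} with $U=8U_0$.

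{\em (iii)} Up to a small error, $\Pi_\omega$ is smooth on the scale $\Omega$. Decouple $K$ by a field $\xi=K^{1/2}\eta$ and integrate out the spin. Then $\eta$ has a density $e^{-V}$ with
\begin{equation*}
V''=1-K^{1/2}C^{y+\xi}K^{1/2},\qquad \tfrac12\leq V''\leq1 .
\end{equation*}
Its covariance is exactly $1+K_\omega\chi_\omega\equiv1/(1-K_\omega\Pi^>_\omega)$, and $1/\Pi_\omega=1/\Pi^>_\omega+R^>_\omega$. Let $F=\int d\tau\,C^{y+\xi}_{0\tau}e^{i\omega\tau}$ and $p_\omega=\langle F\rangle\geq0$.

The covariance of $\eta$ lies between $\langle V''\rangle^{-1}$ and $\langle(V'')^{-1}\rangle$. With $\delta=V''-\langle V''\rangle$, these two operators differ by
\begin{equation*}
\langle V''\rangle^{-1}\,\langle\delta\,(V'')^{-1}\delta\rangle\,\langle V''\rangle^{-1}.
\end{equation*}
We evaluate this on a plane wave. Translation invariance gives
\begin{equation*}
0\leq\frac1{1-K_\omega\Pi^>_\omega}-\frac1{1-K_\omega p_\omega}\leq\frac{2\varepsilon K_\omega\Var F}{(1-K_\omega p_\omega)^2},
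\end{equation*}
whence $0\leq\Pi^>_\omega-p_\omega\leq2\varepsilon\Var F$. By Eq.~\eqref{nonlin}, the gradients of ${\rm Re}\,F$ and ${\rm Im}\,F$ with respect to $\xi$ have $L^1$ norm at most $U$. The Brascamp-Lieb inequality then gives $\Var F\leq4U^2\max_\tau K_\tau$. With Eq.~\eqref{small} we obtain, for all $y$ and $\omega$,
\begin{equation}
\Big|\Pi_\omega-\frac{p_\omega}{1+R^>_\omega p_\omega}\Big|\leq16U^2\,\Omega D_\Omega^2 .
\label{smooth}
\end{equation}

{\em (iv)} Self-consistency closes the estimate. Below, $c$ denotes constants that depend neither on $y$ nor on any of the variable frequencies. By Eq.~\eqref{decay} and $R^>_\tau e^{\Omega|\tau|/2}\leq R_{\tau/2}$, the $n$th derivatives of $p_\omega$ and $R^>_\omega$ are at most $c\,\Omega^{-n}$ for $n\leq10$. The same is then true of the fraction in Eq.~\eqref{smooth}, which is even in $\omega$.

Define $B_\nu=\sup_{\omega\geq\nu}D_\omega/\omega$, which is finite for $\nu>0$. Take $\nu\leq\omega_0\leq\Omega_0^{4/3}$ and choose $\Omega=\nu^{3/4}$. Let $Q_\nu(\omega)$ be the Taylor polynomial of degree eight of the fraction in Eq.~\eqref{smooth}. For $0\leq\omega\leq\nu$,
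\begin{equation*}
|\Pi_\omega-Q_\nu(\omega)|\leq c\Big(\frac\nu\Omega\Big)^{10}+c\,\Omega^3B_\nu^2\leq c\,\nu^{9/4}(1+B_\nu^2).
\end{equation*}
We now sum over scales, as in Marchaud's inequality of approximation theory. For $2\nu\leq\omega_0$, the difference $Q_\nu-Q_{2\nu}$ obeys a bound of the same form on $0\leq\omega\leq\nu$. It is an even polynomial of fixed degree, so it changes by at most $c\,\omega^2\nu^{1/4}(1+B_\nu^2)$ between $0$ and $\omega$. Adding the contributions of all $\nu=2^{-j}\omega_0\geq\omega$ gives
\begin{equation}
\Pi_0-\Pi_\omega\leq\omega^2\big(a+c\,\omega_0^{1/4}B_\omega^2\big),\qquad\omega\leq\omega_0 ,
\label{Pibound}
\end{equation}
where $a$ depends on $\omega_0$ but not on $y$ or $\omega$.

The definition of $M_\omega$ can be rewritten as
\begin{equation}
\omega^2\chi_0\chi_\omega M_\omega=(1+R_0\chi_0)(1+R_\omega\chi_\omega)(\Pi_0-\Pi_\omega).
\label{MPi}
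\end{equation}
The first two factors on the right are bounded, and $[\chi_0^2\chi_\omega]$ is bounded below for $\omega\leq1$. Identity~\eqref{identity} thus gives $(D_\omega/\omega)^2\leq c\,a+c\,\omega_0^{1/4}B_\omega^2$ for $\omega\leq\omega_0$. Above $\omega_0$ we have $D_\omega/\omega\leq R_0/\omega_0$. Taking the supremum over all frequencies above $\omega$,
\begin{equation*}
B_\omega^2\leq c\,a+(R_0/\omega_0)^2+c\,\omega_0^{1/4}B_\omega^2 .
\end{equation*}
We fix $\omega_0$ so small that $c\,\omega_0^{1/4}\leq1/2$. Then $B_\omega$ stays bounded as $\omega\to0$.

By Eqs.~\eqref{Pibound} and \eqref{MPi}, $\chi_0\chi_\omega M_\omega$ is now bounded uniformly in $y$. Being monotone, $M_\omega$ has a finite limit $M_0(y)$. Identity~\eqref{identity} then shows that $D_\omega/\omega\to B$, where
\begin{equation}
(BJ^2)^2=\frac{[\chi_0^2M_0]}{[\chi_0^3]}<\infty .
\label{B}
\end{equation}
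This is the value that the formal expansion of Ref.~\cite{am} would give. Equation~\eqref{main1} shows that $BJ^2\geq b_0$.

To pass to real frequencies, note that by Eq.~\eqref{Dspec}, for every $z>0$,
\begin{equation*}
\int_0^\infty dx\,\frac{2A(\omega x)}{\omega x}\,\frac1{x^2+z^2}=\frac{D_{z\omega}}{z^2\omega}\to\frac Bz .
\end{equation*}
The limit is the same transform of the constant $2B/\pi$. The continuity theorem for Stieltjes transforms of positive measures gives $A(\omega x)/\omega\to Bx/\pi$ in the sense of measures on bounded intervals. This proves Eq.~\eqref{main2}.

\emph{Optimality of the constant} - The proof of Eq.~\eqref{main1} used only Eq.~\eqref{dyson}, marginality, $\chi_0\leq\chi_*$, and the fact that the variance of $\sz$ is at most one. It therefore holds for arbitrary, possibly random, on-site Hamiltonians, with $\chi_*=\sup\chi_0$, whenever the coupled variable has variance at most one. Random transverse fields and hyperfine couplings are examples. In this class the constant $b_0$ cannot be increased.

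Take harmonic sites whose $\chi_0$ has density $\propto\chi_0^{-4}$ between $\chi_{\min}$ and $\Lambda\chi_{\min}$, with $\chi_{\min}$ fixed by marginality. Choose $b_0<b<1/2$ and $1<k<\Lambda$. Assign the mass $\chi_0/4$ to the sites with $\chi_0\leq k\chi_{\min}$, and $b^2\chi_0$ to the others. The former have variance at most $\pi^{-1}\int_0^\infty d\omega\,\chi_0/(1+\chi_0^2\omega^2/4)=1$.

No mass is smaller than in Eq.~\eqref{ref}, so $D_\omega\geq\Delta_\omega$. For $b\chi_{\min}\omega<1$, identity~\eqref{identity} gives
\begin{equation*}
1-\frac{\Delta_\omega^2}{b^2\omega^2}=\frac{[\chi_0^3g_\omega]\Delta_\omega}{[\chi_0^2g_\omega]}\leq\frac{3\pi/2}{\ln\min\{\Lambda,1/(b\chi_{\min}\omega)\}} .
\end{equation*}
Here we used $g_\omega\Delta_\omega\leq u/(1+u^2)$ in the numerator, and $f(u)\geq1/3$ for $u\leq1$ in the denominator. For a site with $\chi_0>k\chi_{\min}$ at fixed $u$, this means that $\chi_0\Delta_\omega\to u$ as $k\to\infty$, uniformly in $\Lambda$. By dominated convergence its variance is at most $b_0/b+o(1)$, which is below one for a large fixed $k$. The masses are constant in frequency, so Eq.~\eqref{B} applies and yields
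\begin{equation*}
B^2=b^2+\Big(\frac14-b^2\Big)\frac{\ln k}{\ln\Lambda}.
\end{equation*}
Letting $\Lambda\to\infty$ and then $b\to b_0$ brings $B$ arbitrarily close to $b_0$.

\emph{Physical interpretation} - Andreanov and M\"uller pictured the soft modes as underdamped oscillators with a mass of order $1/\Gamma$~\cite{am}. The exact counterpart of that mass is $M_0(y)$, and our bound is an uncertainty relation for it. A light and soft oscillator has large zero point fluctuations, which a spin of unit length cannot accommodate. On average the mass must therefore exceed a fixed multiple of the susceptibility. By Eq.~\eqref{B} the slope depends only on the ratio of the two, which is why neither $\Gamma$ nor $h$ enters the bound. All spins take part in these modes. Indeed, Eq.~\eqref{dyson} gives $\chi_0-\chi_\omega\simeq J^2\chi_0^2B|\omega|$ for each $y$, which is the Shiba relation of the spin-boson model~\cite{shiba}.

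The bound $BJ^2\geq0.384$ accounts for about two thirds of the numerical value $0.59$ at small $\Gamma$~\cite{am}. At the quantum critical point for $h=0$ it can be sharpened, since there $\chi_0\equiv1$. Equation~\eqref{ref} becomes $g_\omega+1/g_\omega=2+u^2$, so that $\int_0^\infty du\,g_\omega=4/3$. The comparison \eqref{compare} then holds at small $\nu$ for every $b<4/(3\pi)$, and $BJ^2\geq4/(3\pi)\approx0.424$.

Our derivation starts from the mean field equations and does not prove the hypotheses \eqref{hyp}. Continuous replica symmetry breaking has recently been proven for the classical SK model~\cite{lopatto}, while in the quantum model it rests on Landau theory and numerical solutions~\cite{read,am,kiss,tss}. Unlike the lower bound, our upper bound on $B$ is not uniform in $\Gamma$, so the existence and the value of the limit $\Gamma\to0$ still rely on the scaling solution of Ref.~\cite{am}. It would be interesting to know whether spins $1/2$ also obey a universal upper bound on $BJ^2$.

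\end{document}
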